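# A short proof of the weak Gibbs property and large deviations for partially hyperbolic endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz, Ferreira and Varandas proved that the SRB measure of a non-uniformly expanding partially hyperbolic attractor of an endomorphism is weak Gibbs and satisfies a large deviation upper bound. They assumed bounded densities and non-lacunary hyperbolic times. We give a short elementary proof, based on a determinant identity, one computation with Lipschitz graphs, and a covering argument. The proof also removes both error terms from their large deviation bound.

## 1. Setting and result

Let $f$ be a $C^{1+\alpha}$ local diffeomorphism of a compact Riemannian manifold $M$, with $0<\alpha\le1$. Let $U$ be open with $f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(\overline U)$. Write
$$S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j,\qquad B_n(x,\varepsilon)=\{y:\operatorname{dist}(f^jx,f^jy)<\varepsilon\text{ for }0\le j<n\}.$$

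We are given a continuous splitting $T_UM=E^s\oplus F$, with $d=\dim F$, and a cone field
$$\mathcal C(x)=\{s+v:\ s\in E^s_x,\ v\in F_x,\ |s|\le a|v|\}.$$
A *cone plane* at $x$ is a $d$-dimensional subspace contained in $\mathcal C(x)$. Let $m(x)$ be the minimum of $|Df(x)v|$ over unit vectors $v\in\mathcal C(x)$. Hypotheses (H1)–(H4) of [CFV] give $\lambda<1$ such that
$$Df\,E^s_x=E^s_{fx},\qquad Df\,\mathcal C(x)\subset\mathcal C(fx),\qquad \|Df|_{E^s_x}\|\le\lambda\min\{1,m(x)\}.\tag{1}$$
They also fix $c>0$ with $\liminf\frac1nS_n\log m\ge2c$ on a set of positive volume. This condition and transitivity provide a unique SRB measure $\mu$ [CV]. We do not use them otherwise.

An integer $n\ge1$ is a *hyperbolic time* for $x$ if
$$m(f^jx)\cdots m(f^{n-1}x)\ge e^{c(n-j)}\qquad(0\le j<n).$$
The hyperbolic times $n_1(x)<n_2(x)<\cdots$ are *non-lacunary* if there are infinitely many and $n_{i+1}/n_i\to1$.

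As in [CFV, §5.2], disintegrating the lift of $\mu$ to the natural extension and projecting to $M$ gives
$$\mu=\int\rho_\gamma\operatorname{Leb}_\gamma\,dP(\gamma).\tag{2}$$
Here $P$ is a probability measure and each $\gamma$ lies in a local unstable manifold. Such a manifold is a small disc $\exp_p(\operatorname{graph}h)$ tangent to $\mathcal C$, where $h$ is a $C^1$ map from a ball in a cone plane to $E^s_p$. The density hypothesis of [CFV] is $1/K^*\le\rho_\gamma\le K^*$.

For an invariant probability $\nu$ on $\Lambda$, put $\Gamma_\nu(x)=\lim\frac1n\log\max_V|\det Df^n(x)|_V|$, the maximum being over cone planes. For a continuous function $\phi$ and a closed interval $J$, put
$$D_n=\Big\{x\in\Lambda:\tfrac1nS_n\phi(x)\in J\Big\},\qquad I(t)=\inf\Big\{\int\Gamma_\nu\,d\nu-h_\nu(f):\int\phi\,d\nu=t\Big\}.$$

**Theorem 1.** *Assume that $\rho_\gamma\le K^*$.*

**(i)** *Suppose the hyperbolic times are non-lacunary $\mu$-almost everywhere. Then $\mu$ is weak Gibbs. That is, there is $\delta>0$ such that, for $\mu$-almost every $x$ and every $0<\varepsilon\le\delta$, there are numbers $K_n=K_n(x,\varepsilon)$ with $\frac1n\log K_n\to0$ and*
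$$K_n^{-1}\le\mu(B_n(x,\varepsilon))\,\big|\det Df^n(x)|_V\big|\le K_n$$
*for all $n\ge1$ and all cone planes $V$ at $x$.*

**(ii)** *For every continuous $\phi$ and every closed interval $J$,*
$$\limsup_{n\to\infty}\frac1n\log\mu(D_n)\le-\inf_JI.$$

This contains the main theorem of [CFV], Theorem A. That theorem assumes both density bounds and non-lacunarity. Its conclusions are (i) and, for some constant $C$ and every $\beta>0$,
$$\limsup_{n\to\infty}\frac1n\log\mu(D_n)\le\max\Big\{\mathcal E_\mu(\beta),\,-\inf_JI+\beta\Big\},\tag{3}$$
where
$$\mathcal E_\mu(\beta)=\limsup_{n\to\infty}\frac1n\log\mu\Big(n_1>\frac{\beta n}{2\log C}\Big).$$
The printed statement has $\inf_\beta\mathcal E_\mu(\beta)$ as the first entry of the maximum. Part (ii) implies that version too.

Two points in the printed statement need correction. It defines $I$ by a supremum, whereas its proof gives the infimum used here. It also appends the inequality $I\ge0$, which plays no role in the estimate. Appendix B gives counterexamples to both.

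### Previous work and what is new

Volume lemmas go back to Bowen and Ruelle [BR], and their use for large deviations to Kifer [K] and Young [Yo]. Later work treats Axiom A endomorphisms [LQZ], Lebesgue measure for non-uniformly expanding maps [AP], and weak Gibbs measures [V]. For diffeomorphisms with a dominated splitting, upper volume estimates that need no expansion are known [CCE, Ya, CYZ]. Lemma 3(a) below adapts that idea.

The only proof of Theorem A that I know is the one in [CFV, §§4–6]. The table shows what replaces its ingredients.

| In [CFV] | Here |
|---|---|
| Exterior-power estimates, chains in the Grassmannian, Kingman's theorem, subadditive pressure | One continuous potential (Lemma 2) |
| Curvature control, hyperbolic pre-discs and distortion from [CV]; stable manifolds; an auxiliary foliation | One Lipschitz estimate along a single orbit (Lemma 3) |
| Hölder regularity and a lower bound for the conditional densities | A covering argument valid for every measure (Lemma 4) |
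| Splitting $D_n$ according to gaps between hyperbolic times | Not needed |

Sections 2–4 contain the whole proof and use no lemma of [CFV] or [CV]. They also reprove the first volume lemma of [CFV] and the upper half of the second. We obtain the lower half of the second only almost everywhere, with a constant depending on the point, which is all that Theorem A needs.

Appendix A is a supplement. It shows that (i) and (3) hold with no density hypothesis at all.

## 2. The potential and the plaques

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Implied constants do not depend on points, times or radii.

Define a continuous function on $\Lambda$ by
$$\psi(x)=\log|\det Df(x)|-\log\big|\det Df(x)|_{E^s_x}\big|.$$

**Lemma 2.** *For every cone plane $V$ at $x\in\Lambda$, we have $|\det Df^n(x)|_V|\asymp e^{S_n\psi(x)}$. Hence $\int\Gamma_\nu\,d\nu=\int\psi\,d\nu$ for every invariant $\nu$.*

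*Proof.* Let $b(V)\le1$ be the volume spanned by an orthonormal basis of $E^s_x$ together with one of $V$. By compactness, $b$ is bounded away from zero on cone planes. Computing the volume of the image of this parallelepiped in two ways gives
$$|\det Df^n|\;b(V)=\big|\det Df^n|_{E^s_x}\big|\;\big|\det Df^n|_V\big|\;b(Df^nV).$$
Since $Df^nV$ is a cone plane, the first claim follows. The second follows from Birkhoff's theorem. ∎

For small $\theta>0$, call a Borel set $\gamma\subset\Lambda$ a *$\theta$-plaque* if
$$\angle(\exp_y^{-1}z,E^s_y)\ge\theta\quad\text{whenever }y,z\in\gamma\text{ and }0<\operatorname{dist}(y,z)<\theta.$$
(If $E^s=0$, the angle is $\pi/2$.) The angle may be read in any nearby chart. Indeed, uniformly as $y,z\to x$ in $\Lambda$ with $y\ne z$,
$$\angle(\exp_x^{-1}z-\exp_x^{-1}y,\,E^s_x)-\angle(\exp_y^{-1}z,\,E^s_y)\longrightarrow0.\tag{4}$$
This holds because $E^s$ is uniformly continuous on $\Lambda$ and the derivative of $\exp_x^{-1}\circ\exp_y$ near $0$ is close to parallel transport.

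Let $\mathcal H^d$ be $d$-dimensional Hausdorff measure, and define an outer measure by
$$\ell_\theta(Y)=\sup\{\mathcal H^d(\gamma\cap Y):\gamma\text{ is a }\theta\text{-plaque}\}.$$
For a local unstable manifold, tangency to the cone field bounds $\|Dh\|$ uniformly. Thus $h$ has a uniform Lipschitz constant, and by (4) the sets $\gamma\cap\Lambda$ in (2) are $\theta$-plaques for a single $\theta$. The density hypothesis enters only through the resulting inequality
$$\mu\le K^*\ell_\theta.\tag{5}$$

## 3. The volume estimate

**Lemma 3.** *Fix $\theta$, on which constants may depend. There is $\delta>0$ such that the following hold for $x\in\Lambda$ and $0<\varepsilon\le\delta$.*

**(a)** *For every $n\ge1$,*
$$\ell_\theta(B_n(x,\varepsilon))\lesssim e^{-S_n\psi(x)+O(n\varepsilon^\alpha)}.$$

**(b)** *If $n$ is a hyperbolic time for $x$, then*
$$\ell_\theta(B_n(x,\varepsilon))\lesssim e^{-S_n\psi(x)}\qquad\text{and}\qquad\operatorname{Leb}(B_n(x,\varepsilon))\asymp\varepsilon^{\dim M}e^{-S_n\psi(x)}.$$

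*Proof.* We use Hadamard's graph transform along the forward orbit of $x$.

**Charts.** Put $x_j=f^jx$, $A_j=Df(x_j)$, $m_j=m(x_j)$ and $V_j=Df^j(x)F_x\subset\mathcal C(x_j)$. The splittings $T_{x_j}M=E^s_{x_j}\oplus V_j$ are preserved by the maps $A_j$, and their angles are uniformly bounded below. Write $w=w^s+w^u$ accordingly, and set
$$\|w\|=\max\{|w^s|/L,\ |w^u|\},\qquad L=1+1/\sin(\theta/2).$$
Then $\|w\|\asymp|w|$.

Call $w$ *horizontal* if $\|w\|=|w^u|$. By the choice of $L$, every vector making an angle at least $\theta/2$ with $E^s_{x_j}$ is horizontal. Call a set $X\subset T_{x_j}M$ horizontal if all differences of its points are horizontal. Such a set is an $L$-Lipschitz graph over its projection $X^u\subset V_j$. Let $|X|$ denote the Lebesgue outer measure of $X^u$, so that $|X|\asymp\mathcal H^d(X)$.

Near $0$, write $\exp_{x_{j+1}}^{-1}\circ f\circ\exp_{x_j}=A_j+R_j$. Then $R_j(0)=0$. On a small box $\{\|w\|\le r\}$, the Lipschitz constant of $R_j$ is at most
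$$\eta(r)\min\{1,m_j\},\qquad\text{where }\eta(r)=\mathrm{const}\cdot r^\alpha.$$
Fix $r_0$ so small that $\eta=\eta(r_0)$ satisfies
$$\lambda+\eta\le1-\eta,\qquad\sigma:=\max\Big\{\lambda+\eta,\ \frac{e^{-c}}{1-\eta}\Big\}<1.$$
Extend $R_j$ from the $r_0$-box to all of $T_{x_j}M$ by first retracting each of the two components radially onto its ball. This retraction is $1$-Lipschitz, so the Lipschitz bound persists with $\eta(r)=\eta$ for $r\ge r_0$.

Let $g_j=A_j+R_j$. For a point $w$ or a set $X$ in $T_xM$, let $w_j$ or $X_j$ be its image under $g_{j-1}\circ\cdots\circ g_0$.

**Step 1: one iterate.** Suppose $w,w'$ lie in the $r$-box of $T_{x_j}M$ and $v=w-w'$ is horizontal. Put $\bar v=g_jw-g_jw'$. Since $|A_jv^u|\ge m_j\|v\|$, the Lipschitz bound and (1) give
$$|\bar v^u-A_jv^u|\le\eta(r)|A_jv^u|,\qquad\|\bar v^s\|\le(\lambda+\eta)|A_jv^u|\le|\bar v^u|.\tag{6}$$
So $g_j$ sends horizontal sets to horizontal sets.

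Moreover, if $X$ is horizontal and lies in the $r$-box, then the map $A_jw^u\mapsto(g_jw)^u$, for $w\in X$, is the identity plus an $\eta(r)$-Lipschitz map. It therefore changes measure by a factor between $(1-\eta(r))^d$ and $(1+\eta(r))^d$. Hence
$$|g_jX|=\big|\det A_j|_{V_j}\big|\,|X|\,e^{O(r^\alpha)}.\tag{7}$$
The identity plus a contraction of $V_{j+1}$ is surjective, by the contraction principle. So for every horizontal $X$,
$$X^u=V_j\quad\Longrightarrow\quad(g_jX)^u=V_{j+1}.\tag{8}$$

**Step 2: hyperbolic times.** If $n$ is a hyperbolic time, then every $w\in T_xM$ satisfies
$$\|w_j\|\le\max\{\sigma^j\|w^s\|,\ \sigma^{n-j}|w_n^u|\}\qquad(0\le j\le n).\tag{9}$$
To see this, apply (6) with $w'=0$. If $w_j$ is horizontal, then so are all later iterates, and
$$|w_n^u|\ge(1-\eta)^{n-j}m_j\cdots m_{n-1}\|w_j\|\ge\sigma^{-(n-j)}\|w_j\|.$$
Otherwise none of $w_0,\dots,w_j$ is horizontal. Then $\|w_0\|=\|w^s\|$, and $\|w_{i+1}\|=\|w_{i+1}^s\|\le(\lambda+\eta)\|w_i\|$ for $i<j$. This proves (9).

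**Step 3: volumes.** Let $Q(r)=\{w:\|w_j\|\le r\text{ for }0\le j\le n\}$. The norms are uniformly equivalent and $f$ is Lipschitz, so there is a constant $K$ such that, for small $\varepsilon$,
$$\exp_xQ(\varepsilon/K)\subset B_n(x,\varepsilon)\subset\exp_xQ(K\varepsilon).\tag{10}$$
For horizontal $X\subset Q(r)$ and $k\le n$, formula (7) and Lemma 2 give
$$|X|\asymp e^{-S_k\psi(x)}\,|X_k|\,e^{O(nr^\alpha)}.\tag{11}$$
If $n$ is a hyperbolic time and $r\le r_0$, the last factor can be dropped. Indeed, by (9), $X_j$ lies in the box of radius $r\sigma^{\min(j,n-j)}$, and the $\alpha$-th powers of these radii have bounded sum.

Let $\gamma$ be a $\theta$-plaque. For small $\delta$, the set $X=\exp_x^{-1}(\gamma\cap B_n(x,\varepsilon))$ is horizontal by (4). It lies in $Q(K\varepsilon)$, so $|X_n|\lesssim1$. Now (11) with $k=n$ gives both bounds for $\ell_\theta$.

Finally, let $n$ be a hyperbolic time and $r\le r_0$. For $s\in E^s_x$, consider the horizontal slice $X=Q(r)\cap(s+V_0)$. It is empty if $\|s\|>r$. If $\|s\|\le r$, then (9) gives
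$$X=\{w\in s+V_0:|w_n^u|\le r\}.$$
By (8), applied to $s+V_0$ and its iterates, $X_n$ projects onto the whole $r$-ball of $V_n$. Thus $|X|\asymp r^de^{-S_n\psi(x)}$ by (11). Integrating over $s$ shows that $Q(r)$ has volume $\asymp r^{\dim M}e^{-S_n\psi(x)}$. Together with (10), this proves (b). ∎

The same proof works with $\Lambda$ replaced by any compact forward-invariant subset of $U$.

## 4. Proof of Theorem 1

### The weak Gibbs property

We need the Hardy–Littlewood maximal inequality for dynamical balls. Its proof is Vitali's covering argument, used for such balls in [MW].

**Lemma 4.** *Let $\nu$ be a finite Borel measure on $M$, let $\ell$ be an outer measure on $M$, and let $\varepsilon>0$. For $\ell$-almost every $x$ there is $t<\infty$ such that*
$$\nu(B_n(x,\varepsilon))\le t\,\ell(B_n(x,2\varepsilon))\qquad\text{for all }n\ge1.$$

*Proof.* Fix $t$, and call $(x,n)$ bad if the inequality fails. For $n=1,2,\dots$ in turn, select a maximal family of bad pairs $(x,n)$ whose balls $B_n(x,\varepsilon)$ are disjoint from each other and from those already selected. This yields countably many pairs $(y_i,k_i)$.

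The ball of any bad pair $(x,n)$ meets a selected ball with $k_i\le n$, and then $x\in B_{k_i}(y_i,2\varepsilon)$. So the points $x$ occurring in bad pairs have $\ell$-measure at most
$$\sum_i\ell(B_{k_i}(y_i,2\varepsilon))\le\frac1t\sum_i\nu(B_{k_i}(y_i,\varepsilon))\le\frac{\nu(M)}t.$$
Let $t\to\infty$. ∎

*Proof of (i).* Put $a_n=\mu(B_n(x,\varepsilon))\,e^{S_n\psi(x)}$. By Lemma 2, it suffices to show that $a_n>0$ and $\log a_n=o(n)$.

Along the hyperbolic times of $x$, the sequence $a_n$ is bounded above, by (5) and Lemma 3(b). For $\mu$-almost every $x$ and all $\varepsilon\le\delta$, it is also bounded away from zero along these times. This follows from Lemma 3(b) and Lemma 4, applied with $\nu=\operatorname{Leb}$, $\ell=\mu$ and all rational radii.

The balls decrease with $n$, so every $a_n$ is positive. For $n_i\le n<n_{i+1}$, the same monotonicity gives
$$e^{-(n_{i+1}-n_i)\|\psi\|_\infty}a_{n_{i+1}}\le a_n\le e^{(n_{i+1}-n_i)\|\psi\|_\infty}a_{n_i}.$$
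By non-lacunarity, $n_{i+1}-n_i=o(n)$. ∎

### Large deviations

*Proof of (ii).* By (5), it suffices to prove that for every $\theta$,
$$\limsup_{n\to\infty}\frac1n\log\ell_\theta(D_n)\le-\inf_JI.\tag{12}$$
We may assume that infinitely many $D_n$ are nonempty, and consider only those $n$.

Let $E_n$ be a maximal $(n,\varepsilon)$-separated subset of $D_n$, and put $Z_n=\sum_{x\in E_n}e^{-S_n\psi(x)}$. The balls $B_n(x,\varepsilon)$, $x\in E_n$, cover $D_n$. So Lemma 3(a) gives
$$\ell_\theta(D_n)\lesssim e^{O(n\varepsilon^\alpha)}Z_n.$$

We bound $Z_n$ by the standard step in Misiurewicz's proof of the variational principle [W, proof of Theorem 9.10]. Put
$$p_n=\frac1{Z_n}\sum_{x\in E_n}e^{-S_n\psi(x)}\delta_x,\qquad\nu_n=\frac1n\sum_{j=0}^{n-1}f^j_*p_n.$$
Pass to a subsequence that realizes $\limsup\frac1n\log Z_n$ and along which $\nu_n\to\nu$. Then $\nu$ is invariant. Since $J$ is closed and convex, $\int\phi\,d\nu\in J$.

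Take a finite Borel partition $\xi$ of $\Lambda$ with diameter less than $\varepsilon$ and $\nu$-null boundaries. Each atom of $\xi^n=\bigvee_{j<n}f^{-j}\xi$ contains at most one point of $E_n$. This gives the equality below, and subadditivity and concavity of entropy give the inequality, for $q<n$:
$$\frac1n\log Z_n+\int\psi\,d\nu_n=\frac1nH_{p_n}(\xi^n)\le\frac1qH_{\nu_n}(\xi^q)+\frac{2q}n\log\#\xi.$$
Let $n\to\infty$ and then $q\to\infty$. Using Lemma 2, we obtain
$$\limsup_{n\to\infty}\frac1n\log Z_n\le h_\nu(f)-\int\psi\,d\nu\le-\inf_JI.$$
Letting $\varepsilon\to0$ proves (12). ∎

This completes the proof of Theorem 1, and hence of Theorem A of [CFV].

## Appendix A. Removing the density hypothesis

**Theorem 5.** *Let $\mu$ be any ergodic SRB measure on $\Lambda$ whose hyperbolic times are non-lacunary almost everywhere. Then the conclusion of Theorem 1(i) holds, and (3) holds for every $\beta>0$ with $C=e^{1+\|\psi\|_\infty}$.*

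*Proof.* Cone vectors are expanded exponentially at hyperbolic times. Hence $E^s$ is the Oseledets space of nonpositive exponents, and by domination the unstable space is a cone plane. So, for a fixed small $\theta$, almost every point has a neighbourhood in its unstable manifold that meets $\Lambda$ in a $\theta$-plaque. Absolute continuity of the conditional measures then gives, for Borel $Y$,
$$\ell_\theta(Y)=0\quad\Longrightarrow\quad\mu(Y)=0.\tag{13}$$

**Weak Gibbs property.** Apply Lemma 4 with $\nu=\mu$ and $\ell=\ell_\theta$, and use Lemma 3(b). The Borel set on which $\mu(B_n(x,\delta/2))e^{S_n\psi(x)}$ is unbounded along hyperbolic times is then $\ell_\theta$-null, hence $\mu$-null. This replaces the only use of (5) in the proof of (i), with $\delta/2$ in place of $\delta$.

**Large deviations.** We push forward the volume of a plaque at hyperbolic times, following the idea of [ABV]. We may assume $\mathcal E_\mu(\beta)<0$, since otherwise (3) is trivial. In particular, $n_1$ is integrable.

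Let $H_n\subset\Lambda$ be the set of points with hyperbolic time $n$. Let $x\in H_n$ and $k\le n$, and let $\gamma$ be a $\theta$-plaque. By Step 1 and (4), after decreasing $\delta$, the set $f^k(\gamma\cap B_n(x,\delta))$ is a $\theta'$-plaque for a fixed $\theta'>0$. So (11) gives, for Borel $Y$,
$$\ell_\theta(B_n(x,\delta)\cap f^{-k}Y)\lesssim e^{-S_k\psi(x)}\ell_{\theta'}(Y).$$
Sum this over a maximal $(n,\delta)$-separated subset of $H_n$. The balls $B_n(x,\delta/2)$ are disjoint, so $\sum_xe^{-S_n\psi(x)}\lesssim1$ by Lemma 3(b). Hence
$$\ell_\theta(H_n\cap f^{-k}Y)\lesssim e^{(n-k)\|\psi\|_\infty}\ell_{\theta'}(Y).\tag{14}$$

Let $G$ be the set of points that have infinitely many hyperbolic times and whose Birkhoff averages converge to the $\mu$-integral for all the functions $1_{D_n}$ and $(n_1-q)^+$, with $n,q\ge1$. Then $\mu(G)=1$. By (13), some $\theta$-plaque $\gamma$ has $\mathcal H^d(\gamma\cap G)>0$, and this number is finite by Lemma 3(a). Let $\tau$ be the normalized restriction of $\mathcal H^d$ to $\gamma\cap G$, so that $\tau\lesssim\ell_\theta$.

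Fix $q\ge1$, and let $W_k$ be the set of points with no hyperbolic time in $(k,k+q]$. By (14),
$$\tau(f^{-k}D_n)\le\tau(W_k)+K\,q\,e^{q\|\psi\|_\infty}\ell_{\theta'}(D_n),\tag{15}$$
with $K$ independent of $k,n,q$.

Hyperbolic times concatenate, so $n_{i+1}-n_i\le n_1(f^{n_i}x)$, where $n_0=0$. Exactly $(n_{i+1}-n_i-q)^+$ integers $k\in[n_i,n_{i+1})$ have $x\in W_k$. Therefore, on $G$,
$$\sum_{k<N}1_{W_k}\le S_N\big((n_1-q)^+\big).$$
Average (15) over $k<N$ and let $N\to\infty$. Dominated convergence on the left and the reverse Fatou lemma on the right give
$$\mu(D_n)\le\int(n_1-q)^+d\mu+K\,q\,e^{q\|\psi\|_\infty}\ell_{\theta'}(D_n).$$

Take $q=\lceil bn\rceil$ with $b=\beta/(2\log C)$. The first term is at most $b\sum_{k\ge n}\mu(n_1>bk)$. Since $\mathcal E_\mu(\beta)<0$, its exponential rate is at most $\mathcal E_\mu(\beta)$. By (12), the second term has rate at most $\beta-\inf_JI$. This proves (3). ∎

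## Appendix B. The two corrections to the printed statement

**The supremum.** Take a linear Anosov map, $\phi=0$ and $J=\{0\}$. The left side of (3) is $0$. For a narrow cone and small $c$, every time is hyperbolic, so $\mathcal E_\mu(\beta)=-\infty$. If $I$ were defined by a supremum, the Dirac mass at a fixed point would give $I(0)>0$. Then (3) would fail for small $\beta$.

**The sign of $I$.** In [CFV], $\Gamma_\nu$ is identified with the sum of the positive Lyapunov exponents, and $I\ge0$ then follows from Ruelle's inequality. This is valid when no invariant measure has a negative exponent other than those of $E^s$. In every case Theorem 1(ii) also holds with $\max\{I,0\}$ in place of $I$, because $\mu(D_n)\le1$. But $I$ itself can be negative.

Let $h_0$ be a smooth area-preserving diffeomorphism of $\mathbb R^2$, supported in the unit disc, such that $2h_0$ has a horseshoe with five branches. On $\mathbb T^2$, put $h(z)=rh_0(z/r)$ in $B(0,r)$ and $h(z)=z$ elsewhere. Let $f=2h$ and $E^s=0$. (For $E^s\ne0$, take the product with a circle diffeomorphism near a strongly attracting fixed point.)

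The map $f$ has degree and Jacobian $4$. So it preserves area, and $\psi\equiv\log4$. For $\phi=0$, the horseshoe gives
$$I(0)\le\log4-\log5<0.$$
It remains to check the hypotheses of Theorem A for small $r$.

*Unstable manifolds.* Since $h$ moves points by at most $2r$, inverse branches of $f$ send each $8r$-ball into the $8r$-ball about the image of its centre. They halve distances unless that new centre lies in $B=B(0,9r)$. Their Lipschitz constants are bounded independently of $r$.

Given $N$, the map $f^N$ is injective on $B$ for small $r$. Then $4^N\operatorname{Leb}(Z\cap B)\le\operatorname{Leb}(Z)$ for every invariant set $Z$. So almost every orbit, forward or backward, visits $B$ with frequency at most $4^{-N}$. For large $N$, the $8r$-balls therefore shrink exponentially along almost every backward orbit, and so are local unstable manifolds.

*Densities and transitivity.* The Jacobian is constant. So for the partition of the natural extension by inverse branches over small equal squares, the conditional measures are normalized area. Backward Birkhoff averages of continuous functions are constant on unstable manifolds and agree almost everywhere with forward averages (Hopf's argument). Hence forward averages are almost everywhere constant on each small ball. Thus area is an ergodic SRB measure with constant densities, and $f$ is transitive.

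*Hyperbolic times.* For small $r$, we have $2c:=\int\log m\,d\operatorname{Leb}>0$. The hyperbolic times are the times at which $T_n=S_n\log m-cn$ attains its running maximum. Almost everywhere $T_n/n\to c$, so there are infinitely many, and $T_{n_{i+1}-1}\le T_{n_i}$ gives $n_{i+1}/n_i\to1$.
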